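\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,booktabs}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[Optimal localization of the index]{Optimal localization of the index of a $G^{+}(n,s^+,s^-)$ structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
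Miyazawa showed that the $KO$-valued index of a $G^+(n,s^+,s^-)$ structure is localized to a submanifold of codimension $s^-$. We localize it further, to a resolved degeneracy locus of codimension $s^-+4\lfloor s^+/4\rfloor$, or one more if $s^+\equiv 3 \bmod 4$. This locus carries one of the four structures $H(0),H(1),H(2),H(4)$ of Freed--Hopkins. The localization holds for the $KO$-homology class of the Dirac operator, and in this form the codimension is optimal for all $s^+$ and $s^-$. As an application, we determine the image of the index for every $(n,s^+,s^-)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we determine how far the index of a $G^+(n,s^+,s^-)$ structure can be localized. These structures were introduced by J.~Miyazawa \cite{Mi}. Such a structure $\s$ on a closed $n$-manifold $Y$ consists of vector bundles $E_\pm$ of ranks $s^\pm$ and, in effect, a $Spin$ structure on $TY+E_+-E_-$. Its Dirac operator has an index
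\[
\ind(\s)\in KO_d(pt)=KO^{-d}(pt),\qquad d=n+s^+-s^-.
\]
The main theorem of \cite{Mi} identifies $\ind(\s)$ with the index of a $G^+(n-s^-,s^+,0)$ structure on the zero set of a section of $E_-$. The bundle $E_+$ is carried along unchanged, so there is no localization when $s^-=0$.

Our main theorem (Theorem \ref{main}) localizes with respect to $E_+$ as well. Write $s^+=4k+r$ with $0\le r\le 3$. Using one, two or three (possibly twisted) sections of $E_+$, we construct a closed manifold $Z$ with a map to $Y$, of codimension
\[
\kappa=\begin{cases} s^-+4k & (r=0,1,2),\\ s^-+4k+1 & (r=3).\end{cases}
\]
For $r=0,1,2,3$ it has a $Spin$, $Pin^-$, $Pin^-\ltimes_{\Z/2}U(1)$ or $Spin^h$ structure respectively. We show that its Dirac operator defines the same element of $KO_d(Y)$ as that of $\s$. Hence the two operators have the same index, also after any twist. We have $\kappa>s^-$ whenever $s^+\ge3$. Moreover, for all $s^\pm$ and all $n>\kappa$, we give an example whose class does not come from any complex of dimension less than $n-\kappa$.

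The localization of the $Spin^c$ index was studied by W.~Zhang \cite{Zh93}, J.L.~Fast--S.~Ochanine \cite{FO}, M.~Furuta--Y.~Kametani \cite{FK} and S.~Hayashi \cite{Ha}. Miyazawa's map of bordism groups is a Smith homomorphism in the sense of \cite{Smith}. Recently A.~Debray--C.~Krulewski--L.~Stehouwer \cite{DKS}, following D.~Freed--M.~Hopkins \cite{FH}, defined Atiyah--Bott--Shapiro maps of spectra for $Spin$ structures on $TY+E_+-E_-$. In their definition $E_-$ enters through its zero section, while $E_+$ enters through a $KO$-class. General localization theorems for integer-valued indices are due to I.~Prokhorenkov--K.~Richardson \cite{PR} and M.~Maridakis \cite{Ma}. To our knowledge, neither the localization for general $E_+$ nor the optimal codimension has been obtained before.

Several ingredients are borrowed. The case $r=0$ rests on the classical isomorphism $Cl_{(4,0)}\cong Cl_{(0,4)}$, whose analogue for finite groups is used in \cite{DKS}. The use of two or three sections is suggested by the work of M.F.~Atiyah \cite{At} and Atiyah--J.L.~Dupont \cite{AD} on vector fields and the Kervaire semi-characteristic; see also \cite{Zh00}. Resolving a degeneracy locus in a projective bundle is the method of U.~Koschorke \cite{Ko}. The description of $Spin$-like structures by bimodules follows S.~Stolz--P.~Teichner \cite{ST} and D.~Aretz \cite{Ar}. Our analytic input is Miyazawa's version of the Witten deformation \cite{Wi}, carried out in $KO$-homology; compare \cite{Ro,LWWX} for the de Rham operator. The new step is to construct, on a projective bundle over $Y$, one Dirac operator with two different Witten deformations. The first gives back the original operator, and the second concentrates on $Z$.

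The main application is the computation of the image of the index (Theorem \ref{image}). It is zero if $n<s^-+4k$. Otherwise it is all of $KO_d(pt)$ if $s^+$ and $s^-$ are both even, and it is the torsion subgroup if not. We also represent the class of $\s$ by a $Spin$ manifold of dimension $d-8k$, and we express the mod $2$ index in the critical dimension as a Stiefel--Whitney number.

Section 2 fixes conventions and defines the $KO$-homology class. Section 3 states the main theorem and proves the localization. Section 4 computes some examples. Section 5 uses them to prove the optimality and the applications. The analysis is in the Appendix.

\section{The index and its $KO$-homology class}

\subsection{The $G^+(n,s^+,s^-)$ structures}
We use the following conventions.

\begin{itemize}
\item Algebras and vector bundles are real, bundles have metrics, and manifolds are closed unless stated otherwise. Gradings are by $\Z/2$, and $\epsilon$ is the grading operator.

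\item $Cl(E_+,E_-)$ is the Clifford algebra of $E_+\oplus E_-$ with $v^2=\pm|v|^2$ and $v^*=\pm v$ for $v\in E_\pm$. We put $Cl_{(p,q)}=Cl(\R^p,\R^q)$.

\item A \emph{coefficient algebra} $R$ is either $Cl_{(p,q)}$, of degree $p-q$, or $Cl_{(p,q)}\otimes\HH$ with $\HH$ even, of degree $p-q+4$. Two coefficient algebras whose degrees agree mod $8$ are graded Morita equivalent \cite{ABS,LM}. The equivalence is unique up to parity shift, and it preserves the number $(\dim S)^2/\dim R$ attached to a module $S$. We fix a consistent choice of these equivalences.

\item For a finite CW complex $B$ we use Kasparov's description \cite{Ka}
\[
KO_{p-q}(B)=KKO(C(B)\hot Cl_{(p,q)},\R).
\]
Degrees are read mod $8$ by means of the chosen equivalences. The generator of $KO_1(pt)$ is $\eta$.
\end{itemize}

\begin{definition}[\cite{Mi}]
The group $G^+(n,s^+,s^-)\subset Cl_{(n+s^+,s^-)}$ consists of $\pm1$ and the products of an even number of unit vectors, each lying in $\R^n$, $\R^{s^+}$ or $\R^{s^-}$. Conjugation makes it a double cover of $S(O(n)\times O(s^+)\times O(s^-))$. A \emph{$G^+(n,s^+,s^-)$ structure} on $Y$ consists of bundles $E_\pm$ of ranks $s^\pm$, an orientation of $TY\oplus E_+\oplus E_-$, and a lift $\tilde P$ of the resulting frame bundle to this group. Its \emph{spinor bundle} is the bundle associated with $\tilde P$ and the left multiplication on $Cl_{(n+s^+,s^-)}$.
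\end{definition}

By \cite[Lemma 3.3]{Mi}, a structure with given $E_\pm$ exists if and only if
\begin{equation}\label{exist}
w_i(TY\oplus E_+)=w_i(E_-)\qquad(i=1,2).
\end{equation}
When $s^-=0$, it is just a $Spin$ structure on $TY\oplus E_+$. Since $G^-(n,s^+,s^-)\cong G^+(n,s^-,s^+)$, we do not treat $G^-$ separately.

We need four of the Freed--Hopkins groups. For $a=0,1,2$ we identify $H_m(a)$ with $G^+(m,a,0)$, as in \cite[Lemma 4.1]{Mi}. The fourth is
\[
H_m(4)=Spin^h(m)=Spin(m)\times_{\Z/2}Sp(1)\subset Cl_{(m,0)}\otimes\HH .
\]
The spinor bundle of an $H_m(4)$ structure is associated with the left multiplication on $Cl_{(m,0)}\otimes\HH$; compare \cite{Hu}.

\subsection{Dirac bundles}

\begin{definition}
A \emph{Dirac bundle} on $Y$ with coefficients in $R$ is a graded bundle $S$ with a graded right $*$-action of $R$ and an $R$-linear graded left $*$-action $c$ of $Cl(TY,0)$. For a bundle $\mathcal A$ of graded $*$-algebras, an \emph{$\mathcal A$-action} on $S$ is an extension of $c$ to an $R$-linear graded $*$-action of $Cl(TY,0)\hot\mathcal A$.
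\end{definition}

A compatible connection gives a Dirac operator $D=\sum c(v_i)\nabla_{v_i}$, which is odd, skew-adjoint and $R$-linear. After a Morita equivalence we may assume $R=Cl_{(p,q)}$. The right multiplications by the generators of $R$ satisfy the Clifford relations and anticommute with the self-adjoint operator $\epsilon D$. Hence $(L^2(Y,S),\epsilon D)$ defines a class
\[
[S]\in KO_{\deg R}(Y).
\]
We use the following standard facts \cite{Ka,HR,LM}.
\begin{itemize}
\item $[S]$ is unchanged by deformations of the data, including the metric of $Y$. Its image under a map $Y\to B$ is a bordism invariant.
\item Its image in $KO_*(pt)$ is the Atiyah--Bott--Shapiro class of the module $\ker D$. For $R=\R$ or $\HH$ this is the integer $\dim_R(\ker D)^0-\dim_R(\ker D)^1$, which is multiplicative under finite coverings.
\item $[S\hot S']=\pm[S]\times[S']$, where the sign depends only on the coefficient algebras.
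\end{itemize}

\begin{definition}
If $S$ is the spinor bundle of a structure $\s$, we put $[\s]=[S]$. Its image in $KO_*(pt)$ is $\ind(\s)$.
\end{definition}

For $G^+$ structures this is the index of \cite{Mi}. The next lemma recovers a structure from its spinor bundle.

\begin{lemma}\label{recognize}
Let $\dim Y=n$. Let $\mathcal A$ be $Cl(E_+,E_-)$ or a bundle of quaternion algebras, and put $a=s^+-s^-$ or $a=4$ respectively. Let $S$ be a Dirac bundle with an $\mathcal A$-action such that
\begin{equation}\label{minimal}
\deg R\equiv n+a \pmod 8,\qquad (\rk S)^2=2^n\cdot\rk\mathcal A\cdot\dim R .
\end{equation}
Then, after the Morita equivalence, $S$ is canonically the spinor bundle of a $G^+(n,s^+,s^-)$ structure or an $H_n(4)$ structure respectively.
\end{lemma}

\begin{proof}
Consider the first case and put $N=n+s^++s^-$. We may assume $R=Cl_{(n+s^+,s^-)}$, so that $\rk S=2^N$. For a frame $u\colon\R^N\to(TY\oplus E_+\oplus E_-)_y$ respecting the three summands, put
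\[
\Lambda_u=\{\phi\in S_y\mid u(x)\phi=(\epsilon\phi)x\text{ for all }x\in\R^N\}.
\]
Let $x_i$ be the standard basis. Then $\Lambda_u$ is the common fixed space of the $N$ commuting even involutions $\phi\mapsto u(x_i)^{-1}(\epsilon\phi)x_i$. Multiplication by $u(x_i)$ anticommutes with the $i$th involution and commutes with the others. So all common eigenspaces have the same dimension, and $\Lambda_u$ is a homogeneous line.

Composing $u$ with the reflection in $x_i$ replaces $\Lambda_u$ by $u(x_i)\Lambda_u$, which has the other parity. Hence the frames with $\Lambda_u$ even define an orientation. (If $N=0$, the orientation is the sign given by the parity of $S_y$.) Let $\tilde P$ be the set of pairs $(u,\phi)$ with $\phi\in\Lambda_u$ an even unit vector. The action $(u,\phi)g=(u\circ \mathrm{Ad}_g,\phi g)$ makes it a $G^+(n,s^+,s^-)$ structure. The map $[(u,\phi),b]\mapsto\phi b$ from its spinor bundle to $S$ is a nonzero map of graded bimodules on each fibre. It is injective because $R$ has no nontrivial graded ideal, and so bijective.

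In the second case take $R=Cl_{(n,0)}\otimes\HH$, so that $\rk S=2^{n+2}$. Include in a frame an algebra isomorphism $\theta\colon\HH\to\mathcal A_y$, and add the equations $\theta(q)\phi=\phi q$ for $q=i,j$. These give two more commuting involutions, and the rest of the argument is the same.
\end{proof}

Conversely, spinor bundles satisfy \eqref{minimal}.

\section{Proof of the Main Theorem}

\subsection{Statement of the Main Theorem}
Let $\s$ be a $G^+(n,s^+,s^-)$ structure on $Y$. From now on we write
\[
s^+=4k+r\quad(0\le r\le3),\qquad d=n+s^+-s^-,\qquad \delta=\det E_+ .
\]
Define a flat bundle $V$ and integers $j=\rk V-1$, $\bar r$ and $\kappa$ by the table.

\begin{center}
\begin{tabular}{clccll}\toprule
$r$ & $V$ & $j$ & $\bar r$ & $H_m(\bar r)$ & $\kappa$\\ \midrule
$0$ & $\delta$ & $0$ & $0$ & $Spin(m)$ & $s^-+4k$\\
$1$ & $\R\oplus\delta$ & $1$ & $1$ & $Pin^-(m)$ & $s^-+4k$\\
$2$ & $\R^3$ & $2$ & $2$ & $Pin^-(m)\ltimes_{\Z/2}U(1)$ & $s^-+4k$\\
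$3$ & $\R^3$ & $2$ & $4$ & $Spin^h(m)$ & $s^-+4k+1$\\ \bottomrule
\end{tabular}
\end{center}

Let $\pi\colon\PP(V)\to Y$ be the projective bundle and $L$ its tautological line bundle. We often omit $\pi^*$.

\begin{definition}
Let $h_-\in\Gamma(E_-)$ and $h_+\in\Gamma(\Hom(V,E_+))$, and put $C=h_-^{-1}(0)$. The pair $h=(h_-,h_+)$ is \emph{transverse} if $h_-$ is transverse to the zero section, and so is the section $\ell\mapsto h_+|_\ell$ of $\Hom(L,E_+)$ over $\PP(V|_C)$. We then call
\[
Z=\{(y,\ell)\in\PP(V)\mid h_-(y)=0,\ h_+|_\ell=0\}
\]
a \emph{characteristic manifold} of $\s$.
\end{definition}

The sections $\ell\mapsto h_+|_\ell$ span every fibre, so transverse pairs are dense by Sard's theorem. The manifold $Z$ is closed, of dimension $n-s^-+j-s^+=n-\kappa$. Its image in $Y$ is the set where $h_-$ vanishes and $h_+$ is not injective.

\begin{theorem}[The main theorem]\label{main}
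\leavevmode
\begin{enumerate}
\item A characteristic manifold $Z$ has a natural $H_{n-\kappa}(\bar r)$ structure $\s_Z$, and
\[
[\s]=\pi_*[\s_Z]\in KO_d(Y).
\]
In particular $\ind(\s)=\ind(\s_Z)$.
\item For every finite CW complex $B$, the assignments $Y\mapsto C\mapsto Z$ define homomorphisms $f$ and $g$ in a commutative diagram
\[
\begin{CD}
\Omega_n^{G^+(n,s^+,s^-)}(B) @>{f}>> \Omega_{n-s^-}^{G^+(n-s^-,s^+,0)}(B) @>{g}>> \Omega_{n-\kappa}^{H(\bar r)}(B)\\
@VVV @VVV @VVV\\
KO_d(B) @= KO_d(B) @= KO_d(B).
\end{CD}
\]
\item The codimension $\kappa$ is optimal. For all $s^\pm\geq0$ and all $n>\kappa$ there is $(Y,\s)$ such that $[\s]$ is not in the image of $KO_d(B)\to KO_d(Y)$ for any map from a CW complex $B$ of dimension less than $n-\kappa$.
\end{enumerate}
\end{theorem}

The left square for $B=pt$ is the main theorem of \cite{Mi}. We prove (1) and (2) in this section, and (3) in Section \ref{optimal}.

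\begin{remark}
Let $\xi$ be a bundle of finitely generated projective modules over a real $C^*$-algebra. Pairing (1) with $\xi$ shows that $\s$ twisted by $\xi$ and $\s_Z$ twisted by $\pi^*\xi$ have the same index. This covers higher indices and indices of families of twists.
\end{remark}

\begin{remark}
The map $Z\to Y$ is an embedding wherever $\ker h_+$ is a line. The set where $\dim\ker h_+\ge2$ generically has codimension $2(\kappa-s^-+1)$ in $C$. So $Z$ is a submanifold of $Y$ if $r=0$, and also for generic $h$ if $\dim C<2(\kappa-s^-+1)$.
\end{remark}

\subsection{Localization to the zero set of a section}
Let $S$ be a Dirac bundle on $Y$ with a $Cl(0,W)$-action $\gamma$. Let $h$ be a transverse section of $W$, with zero set $i\colon Z_h\to Y$ and normal bundle $N$. Let $\psi\colon N\to W|_{Z_h}$ be the isometric part of $dh$, and put
\[
S_h=\{\phi\in S|_{Z_h}\mid c(\nu)\phi=\gamma(\psi\nu)\phi\text{ for all }\nu\in N\}.
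\]
For an orthonormal basis $\nu_a$ of $N$, this is the common fixed space of the commuting even involutions $c(\nu_a)\gamma(\psi\nu_a)$. As in Lemma \ref{recognize}, we get $\rk S_h=2^{-\rk W}\rk S$. The involutions commute with $R$ and $c(TZ_h)$, so $S_h$ is a Dirac bundle on $Z_h$. If $\gamma$ extends to a $Cl(0,W)\hot\mathcal B$-action, then $S_h$ inherits a $\mathcal B$-action.

\begin{proposition}\label{witten}
We have $[S]=i_*[S_h]$ in $KO_{\deg R}(Y)$.
\end{proposition}

The proof is in the Appendix. Apply the proposition to the spinor bundle of $\s$, with $W=E_-$ and $\mathcal B=Cl(E_+,0)$. The bundle $S_{h_-}$ satisfies \eqref{minimal}. So it defines a $G^+(n-s^-,s^+,0)$ structure $\s_C$ on $C$, and
\begin{equation}\label{first}
[\s]=i_*[\s_C].
\end{equation}
This is Miyazawa's structure; see \cite[Proposition 3.11]{Mi}.

\subsection{Localization with respect to $E_+$}
A section of $E_+$ acts by a symmetric operator, so it cannot be added to the skew-adjoint operator $D$. We obtain skew-adjoint operators by passing to $\hat C=\PP(V|_C)$.

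In this subsection $S$ is the spinor bundle of $\s_C$, with coefficients in $R$. We put $E=E_+|_C$ and $s=s^+$, and we write $c$ also for the action of $E$. Let $T$ be the vertical tangent bundle of $\hat C$, of rank $j$. Since $V$ is flat, $T\hat C=T\oplus TC$. Put $W=\Hom(L,E)=E\otimes L$.

\begin{proposition}\label{lift}
There is a natural Dirac bundle $\hat S$ on $\hat C$, with coefficients in $R$ and of rank $2^j\rk S$, with the following properties.
\begin{enumerate}
\item[(a)] $\pi_*[\hat S]=[S]$.
\item[(b)] $\hat S$ has a $Cl(0,W)\hot\mathcal B$-action. For $r\le2$ we have $\mathcal B=Cl(F,0)$ with $\rk F=r$, and for $r=3$ the bundle $\mathcal B$ is a bundle of quaternion algebras.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $S'=\Lambda^*T\hot\pi^*S$, with $R$ acting on the second factor. A vector $v\in TC\oplus E$ acts by $\epsilon\otimes c(v)$, which we again call $c(v)$. For $t\in T$ put
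\[
c(t)=(t\wedge{}+\iota_t)\otimes1,\qquad \gamma_T(t)=(t\wedge{}-\iota_t)\otimes1 .
\]
Then $S'$ is a Dirac bundle on $\hat C$ with a $Cl(E,T)$-action, and
\begin{equation}\label{vacuum}
\{\phi\in S'\mid c(t)\phi=\gamma_T(t)\phi\text{ for all }t\in T\}=\Lambda^0T\otimes \pi^*S .
\end{equation}
For a unit vector $o\in\delta$, put $\omega_o=c(v_1)\cdots c(v_s)$, where $v_1,\dots,v_s$ is an orthonormal basis of $E$ with orientation $o$. We have
\[
\omega_{-o}=-\omega_o,\qquad\omega_o^2=(-1)^{s(s-1)/2},\qquad \omega_oc(v)=(-1)^{s-1}c(v)\omega_o\quad(v\in E).
\]
Moreover $\omega_o$ commutes with $c(T\hat C)$ and $\gamma_T(T)$ up to the sign $(-1)^s$. On unit vectors, all the operators defined below are orthogonal. So they are symmetric if their square is $1$, and skew if it is $-1$.

\smallskip
\emph{The case $r=0$.} Here $\hat C=C$ and $L=\delta$. Take $\hat S=S$, $F=0$ and
\[
\gamma(v\otimes o)=c(v)\omega_o .
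\]
This operator is odd, anticommutes with $c(TC)$, and has square $-|v|^2$.

\smallskip
\emph{The cases $r=2,3$.} Here $\hat C=C\times\R P^2$. Take $\hat S=S'$.

An infinitesimal rotation of $\R P^2$ is a section of $T$ vanishing exactly on one copy $C\times\{p\}$ of $C$. Its derivative there is a rotation $\psi$ of $T_p\R P^2$. Apply Proposition \ref{witten} to $\gamma_T$ and this section. The resulting Dirac bundle on $C$ is $\Lambda_\psi\otimes S$ for a homogeneous line $\Lambda_\psi\subset\Lambda^*T_p\R P^2$. Deforming $\psi$ to the identity and using \eqref{vacuum}, we see that $\Lambda_\psi$ is even. This proves (a).

Since $T\oplus\R\cong L^{\oplus3}$, we have $\det T=L$. For a unit vector $l\in L$, put $\tau_l=\gamma_T(t_1)\gamma_T(t_2)$, where $t_1,t_2$ is an orthonormal basis with orientation $l$. Then $\tau_l^2=-1$. The operator $\tau_l$ commutes with $c(T\hat C)$ and $c(E)$, and it anticommutes with $\gamma_T(T)$. Define
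\[
\gamma(v\otimes l)=c(v)\tau_l,\qquad b(t\otimes o)=\gamma_T(t)\omega_o .
\]
These are well defined on $W$ and on $T\otimes\delta$. The operators $\gamma$ are odd and the operators $b$ have parity $s+1$. Both commute with $c(T\hat C)$ in the graded sense. Since $\omega_o^2=-1$, we get
\[
\gamma(v\otimes l)^2=-|v|^2,\qquad b(t\otimes o)^2=(-1)^s|t|^2,\qquad b\gamma=(-1)^{s-1}\gamma b .
\]
If $r=2$, this is (b) with $F=T\otimes\delta$. If $r=3$, then $b(t_1\otimes o)$ and $b(t_2\otimes o)$ are anticommuting even complex structures which commute with $\gamma$ and $c(T\hat C)$. They generate the required bundle of quaternion algebras.

\smallskip
\emph{The case $r=1$.} Here the fibre is a circle, whose Euler number is zero, and we have to twist $S'$. We have $T=\Hom(L,L^\perp)=\det V=\delta$. So the operator
\[
\Omega=\omega_o\gamma_T(o)
\]
is defined and is independent of $o$. It is an even $R$-linear involution. It commutes with $c(T\hat C)$ and anticommutes with $c(E)$ and $\gamma_T(T)$. Let $S'_\pm$ be its eigenbundles, and put
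\[
\hat S=S'_+\oplus(S'_-\otimes L).
\]
A local unit section $l$ of $L$ identifies $\hat S$ with $S'$, and replacing $l$ by $-l$ changes the identification by $\Omega$. Therefore $c(T\hat C)$, $R$ and $\Omega$ act on $\hat S$. Also, the local formulas $\hat c(v\otimes l)=c(v)$ and $\hat\gamma(t\otimes l)=\gamma_T(t)$ define a global $Cl(E\otimes L,T\otimes L)$-action on $\hat S$.

The projection $\R\oplus\delta\to\delta$ restricts to a section of $\Hom(L,\delta)=T\otimes L$. It vanishes exactly on the copy $\PP(\R\oplus 0)$ of $C$. Near this copy, use the coordinate $z\in\delta$ and the unit section $l=(1,z)/\sqrt{1+|z|^2}$ of $L$. Then the section is $z/\sqrt{1+|z|^2}$, whose derivative at $0$ is the identity. So Proposition \ref{witten} for $\hat\gamma$, together with \eqref{vacuum}, proves (a).

Finally put $F=T\otimes L$, and define
\[
\gamma(w)=\hat c(w)\Omega\quad(w\in W),\qquad b(u)=\hat\gamma(u)\Omega\quad(u\in F).
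\]
These are odd, and they anticommute with each other and with $c(T\hat C)$. Their squares are $-|w|^2$ and $|u|^2$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1) and (2)]
The manifold $Z$ is the zero set of the transverse section of $W$ defined by $h_+$. Let $S_Z$ be the Dirac bundle on $Z$ obtained from $\hat S$, $\gamma$ and this section. It has a $\mathcal B$-action, and $\rk\mathcal B=2^j$ in all four cases. With $m=\dim C$, we have
\[
(\rk S_Z)^2=2^{2j-2s}(\rk S)^2=2^{2j-2s}\,2^{m+s}\dim R=2^{\dim Z}\rk\mathcal B\,\dim R .
\]
Since $j+\bar r=2r$, we also have
\[
\dim Z+\bar r=m-s+2r=d-8k\equiv\deg R\pmod 8 .
\]
By Lemma \ref{recognize}, $S_Z$ defines an $H_{n-\kappa}(\bar r)$ structure $\s_Z$. By Proposition \ref{witten}, the image of $[\s_Z]$ in $KO_d(\hat C)$ is $[\hat S]$. Now Proposition \ref{lift} (a) and \eqref{first} give (1).

For (2), suppose that $(Y,\s)$ bounds $\tilde Y$ over $B$. Extend $h$ to a transverse pair on $\tilde Y$ which is a product on a collar. On the collar, the spinor bundle is the graded tensor product of $Cl_{(1,0)}$ with that of $Y$, and the normal vector acts on the first factor. Our constructions are pointwise and commute with $Cl_{(1,0)}\hot(\cdot)$. So do the Morita equivalences, up to a parity shift depending only on $(n,s^+,s^-)$, which can be absorbed in the structure on the bounding manifold. Hence $(C,\s_C)$ and $(Z,\s_Z)$ bound over $B$. The constructions are additive, and the case of a cylinder shows that the bordism classes do not depend on $h$. Thus $f$ and $g$ are homomorphisms. The diagram commutes by \eqref{first} and by (1) applied to $C$.
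\end{proof}

\section{Examples}

We say that a manifold with a $G^+(n,s^+,s^-)$ structure has \emph{type} $(n,s^+,s^-)$. By Lemma \ref{recognize}, a product of two such manifolds has a structure whose type is the sum of the types. Its class is the product of the classes up to sign. Recall also that the index of $Spin$ manifolds maps onto $KO_m(pt)$ for every $m\ge0$ \cite[II.7]{LM}.

\subsection{Examples computed by localization}
For $a=0,1,2,4$, let $P_a$ be a point with an $H_0(a)$ structure. Its spinor bundle is $\R$, $Cl_{(1,0)}$, $Cl_{(2,0)}$ or $\HH$. This is an irreducible graded module, so $\ind(P_a)$ generates $KO_a(pt)$ \cite{ABS}.

\begin{remark}
Our $H_m(4)$ index is not the one induced by the diagonal embedding $H_m(4)\to G^+(m,0,4)$ of \cite[Remark 4.3]{Mi}. For that embedding $E_-$ has a nowhere vanishing section, so the induced index is zero.
\end{remark}

\begin{lemma}\label{basic}
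There are structures as in the table, where $\mu$ is the M\"obius line bundle.
\begin{center}
\begin{tabular}{lcccc}\toprule
manifold & $E_+$ & $E_-$ & type & index\\ \midrule
$S^4$ & Hopf bundle & $0$ & $(4,4,0)$ & $\pm1$\\
$\R P^2$ & $0$ & $T\R P^2$ & $(2,0,2)$ & $\pm1$\\
a circle $\Gamma$ & $\mu$ & $\mu$ & $(1,1,1)$ & $\eta$\\
the Klein bottle $K$ & $0$ & $\det TK$ & $(2,0,1)$ & $\eta$\\ \bottomrule
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
Condition \eqref{exist} holds in each row. In the first three rows we can take $Z$ to be one point, and Theorem \ref{main} (1) gives the index.

The bundle $\det TK$ is the pullback of $\mu$ under the circle fibration $K\to S^1$. So we can take $Z$ to be a fibre. The fibre is nonzero in $H_1(K;\Z/2)$, so some real line bundle on $K$ is nontrivial on it. Tensoring the spinor bundle with this line bundle exchanges the two $Spin$ structures of $Z$. One of them has index $\eta$.
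\end{proof}

\subsection{The case of $G^+(n,2,0)$ structures}

\begin{lemma}\label{X}
There is a structure of type $(2,2,0)$ on $\C P^1$ whose index generates $KO_4(pt)$. There is a manifold $X$ of type $(6,2,0)$ whose index generates $KO_8(pt)$.
\end{lemma}

\begin{proof}
Let $m=1$ or $3$, and let $E_+=\mathcal K$ be the canonical bundle of $\C P^m$. The bundle $U=T\C P^m\oplus\mathcal K$ has structure group $SU(m+1)$, so it is $Spin$. By a Morita equivalence, reduce the coefficients to $\HH$ if $m=1$ and to $\R$ if $m=3$. In the first case regard the spinor bundle as a complex bundle, and in the second case complexify it. Up to parity, we obtain the complex spinor bundle of $U$, which is
\[
\Lambda^*_{\C}U=\Lambda^{0,*}\C P^m\hot\Lambda_\C^*\mathcal K .
\]
So the complex index is $\pm(\chi(\mathcal O)-\chi(\mathcal K))=\pm2$. For $m=1$ the quaternionic index is therefore $\pm1$.

For $m=3$, let $X$ be the quotient of $\C P^3$ by the free antiholomorphic involution
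\[
\sigma[z_0:z_1:z_2:z_3]=[-\bar z_1:\bar z_0:-\bar z_3:\bar z_2].
\]
It acts antilinearly on $T\C P^3$ and $\mathcal K$, and by conjugation on $\det U=\C$. Hence $TX\oplus\mathcal K/\sigma$ has structure group $SU(4)\rtimes\Z/2\subset SO(8)$, where $\Z/2$ acts by conjugation. The group $SU(4)$ lifts uniquely to $Spin(8)$. Conjugation lifts to an involution, because its $(-1)$-eigenspace has dimension $4$. So the whole group lifts, and $X$ has a structure of type $(6,2,0)$. Its double cover has index $\pm2$, so $X$ has index $\pm1$.
\end{proof}

\section{The optimality and the image of the index}

In this section we write $s^-=2l+e$ with $e\in\{0,1\}$, and we put
\[
Y_0=(S^4)^k\times(\R P^2)^l .
\]
By Lemma \ref{basic}, $Y_0$ has type $(4k+2l,4k,2l)$ and index $\pm1$.

\subsection{The optimality of the codimension}\label{optimal}

\begin{lemma}\label{model}
Suppose $(s^+,s^-)=(r,e)$. There is a connected manifold $M$ of type $(\kappa+1,r,e)$ whose class has nonzero image in $\widetilde{KO}_{\bar r+1}(M)$.
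\end{lemma}

\begin{proof}
Let $\lambda$ be the tautological line bundle of a real projective space. The following data satisfy \eqref{exist}.
\begin{center}
\begin{tabular}{lccc}\toprule
 & $M$ & $E_+$ & $E_-$\\ \midrule
$r\le2,\ e=0$ & $S^1$ & $\R^r$ & $0$\\
$r\le2,\ e=1$ & $K$ & $\R^r$ & $\det TK$\\
$r=3,\ e=0$ & $\R P^2$ & $\lambda\oplus\R^2$ & $0$\\
$r=3,\ e=1$ & $\R P^3$ & $\lambda\oplus\R^2$ & $\lambda$\\ \bottomrule
\end{tabular}
\end{center}
We claim that the class of $M$ comes from an embedded circle which is nonzero in $H_1(M;\Z/2)$, and whose structure is the product of a $Spin$ structure and $P_{\bar r}$.

For $r\le2$ this follows from \eqref{first}, where $C$ is $S^1$ or a fibre of $K$. For $r=3$ take $C=\R P^2$. On $C$ take $h_+=x\oplus\mathrm{id}\colon\R\oplus\R^2\to\lambda\oplus\R^2$, where $x$ is a section of $\lambda$ vanishing transversely on $\R P^1$. Then $Z=\R P^1\times\{[1:0:0]\}$. Its structure is a product because $H_1(4)=Sp(1)$ is connected. This proves the claim.

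The class of this circle maps to a generator of $\widetilde{KO}_{\bar r+1}(S^1)=KO_{\bar r}(pt)$. In the reduced Atiyah--Hirzebruch spectral sequence of $M$, its image is therefore represented by a nonzero element of $H_1(M;KO_{\bar r}(pt))$. Since $\dim M\le3$, the only differential that can hit this element starts in $H_3(M;KO_{\bar r-1}(pt))$. That group is zero, because either $\dim M\le2$ or $KO_{\bar r-1}(pt)=KO_3(pt)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)]
Put $t=n-\kappa-1\ge0$. Take $M$ from Lemma \ref{model} for $(r,e)$, and put
\[
Y=M\times Y_0\times(S^1)^t,
\]
with a $Spin$ structure on each circle. This manifold has type $(n,s^+,s^-)$. Let $q\colon Y\to M\wedge S^t$ be the projection to $M\times(S^1)^t$ followed by the collapse to the smash product. Since $\ind(Y_0)=\pm1$, the reduced part of $q_*[\s]$ is, up to sign, the $t$-fold suspension of the reduced class of $M$. So it is nonzero.

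On the other hand, $M\wedge S^t$ is $t$-connected. If $\dim B\le t$, every composite $B\to Y\to M\wedge S^t$ is null-homotopic. Hence $[\s]$ does not come from $B$.
\end{proof}

\subsection{The image of the index}

\begin{theorem}\label{image}
The image of $\ind\colon\Omega_n^{G^+(n,s^+,s^-)}(pt)\to KO_d(pt)$ is
\begin{itemize}
\item zero, if $n<s^-+4k$;
\item all of $KO_d(pt)$, if $n\ge s^-+4k$ and both $s^+$ and $s^-$ are even;
\item the torsion subgroup of $KO_d(pt)$, if $n\ge s^-+4k$ and $s^+$ or $s^-$ is odd.
\end{itemize}
\end{theorem}

\begin{proof}
If $n<s^-+4k$, then $Z$ is empty and the index vanishes.

Suppose that one of $E_\pm$ has odd rank. We show that the index is torsion. We may assume $d\equiv0\bmod4$ and $R=\R$ or $\HH$. On a double cover the bundle of odd rank is oriented. Its volume element is then an odd invertible $R$-linear operator, and it anticommutes with $D$ for a compatible connection. So it identifies the two graded parts of $\ker D$. Hence the integer index vanishes on the cover, and therefore on $Y$.

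It remains to realize the stated elements when $n\ge s^-+4k$. After multiplying by $Y_0$, it suffices to treat the types $(n',r,e)$ with $n'\ge e$, that is, the degrees $d'=n'+r-e\ge r$. By Lemmas \ref{basic} and \ref{X}, each manifold below has an index which generates $KO_{d'}(pt)$. The degree $d'$ is shown in brackets.
\begin{center}
\begin{tabular}{cll}\toprule
$r$ & $e=0$ & $e=1$\\ \midrule
$0$ & $P_0\ [0]$ & $K\ [1]$\\
$1$ & $P_1\ [1]$ & $\Gamma\ [1]$\\
$2$ & $P_2\ [2]$,\quad $\C P^1\ [4]$,\quad $X\ [8]$ & $\Gamma\times P_1\ [2]$,\quad $X\times K\ [9]$\\
$3$ & $X\times P_1\ [9]$ & $X\times\Gamma\ [9]$\\ \bottomrule
\end{tabular}
\end{center}
Now multiply by $Spin$ manifolds. A generator in degree $0$ or $8$ gives every element in all higher degrees. A generator in degree $1$ or $9$ gives every torsion element in all higher degrees. Since $KO_{d'}(pt)=0$ for $d'=3,5,6,7$, and $KO_4(pt)$ and $KO_8(pt)$ are torsion free, this covers all cases.
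\end{proof}

\subsection{Reduction to $Spin$ manifolds and to characteristic numbers}

\begin{corollary}
There is a homomorphism
\[
\Omega_n^{G^+(n,s^+,s^-)}(B)\to\Omega^{Spin}_{d-8k}(B),
\]
natural in $B$, which commutes with the maps to $KO_d(B)$. If $n>\kappa$, the number $8k$ cannot be replaced by a larger multiple of $8$.
\end{corollary}

\begin{proof}
For $r=0$ take $g\circ f$.

For $r=1$, the structure $\s_Z$ is a $Spin$ structure on $TZ\oplus F$. Let $p\colon M\to Z$ be the flat circle bundle obtained by dividing $F$ by its lattice of vectors of integer length. Then $TM=p^*(TZ\oplus F)$. So $M$ is a $Spin$ manifold of dimension $d-8k$, whose spinor bundle is pulled back from $Z$. This construction respects bordisms. The Dirac operator of $M$ is the sum of a horizontal operator and the vertical operator $Q=c(u)\partial_u$, where $u\in F$ is a unit vector. The two anticommute, and $\ker Q$ consists of the fibrewise constant sections. Decomposing into the eigenspaces of $Q^2$ and applying Lemma \ref{modes} below, we get $p_*[M]=[\s_Z]$.

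For $r=2,3$, apply the cases $r=0,1$ to $Y\times X$, and correct the universal sign. This replaces $(d,k)$ by $(d+8,k+1)$, so $d-8k$ is unchanged.

The last assertion follows from Theorem \ref{main} (3), because $d-8k-8=n-\kappa+\bar r-8<n-\kappa$.
\end{proof}

\begin{corollary}
Let $r=1$ or $2$ and $n=s^-+4k$. Then, in $KO_d(pt)\cong\Z/2$,
\[
\ind(\s)=\langle w_{s^-}(E_-)\,w_{4k}(E_+),[Y]\rangle .
\]
\end{corollary}

\begin{proof}
The set $Z$ is finite, and each point contributes the generator. Let $x=w_1(L)$ and $w_i=w_i(E_+|_C)$. Since $\pi_!(x^{j+i})=w_i(-V)$, the number of points mod $2$ is
\[
\langle w_{s^+}(E_+\otimes L),[\hat C]\rangle=\langle w_{4k}(E_+-V),[C]\rangle .
\]
If $r=2$, then $V$ is trivial. If $r=1$, the Wu formula $Sq^1w_{2a}=w_1w_{2a}+w_{2a+1}$ gives
\[
w_{4k}(E_+-V)=\sum_{i=0}^{4k}w_1^iw_{4k-i}=w_{4k}+w_1\,Sq^1\Big(\sum_{i=0}^{2k-1}w_1^{2i}w_{4k-2i-2}\Big).
\]
Since $w_1=w_1(TC)$, multiplication by $w_1$ equals $Sq^1$ on $H^{4k-1}(C;\Z/2)$. So the last term vanishes. In both cases the index is $\langle w_{4k},[C]\rangle$, and $C$ is dual to $w_{s^-}(E_-)$.
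\end{proof}

\section{Appendix}

Here we prove Proposition \ref{witten}. The fibrewise harmonic oscillator is the one in \cite[Section 3.2]{Mi}. We replace the eigenvalue estimates used there by a Kasparov product, in order to keep the action of $C(Y)$. We assume $R=Cl_{(p,q)}$. We use two standard results, which hold for real $C^*$-algebras with the same proofs as for complex ones.

\begin{itemize}
\item[(K1)] \cite[Proposition 17.2.7]{Bl}. Let $F$ and $F'$ define Kasparov cycles on the same module, for the same unital representation. If $FF'+F'F\ge0$, they define the same class.
\item[(K2)] \cite[Theorem 13]{Ku}. Let $(\mathcal E_1,\mathcal D_1)$, $(\mathcal E_2,\mathcal D_2)$ and $(\mathcal E_1\hot\mathcal E_2,\mathcal L)$ be unbounded Kasparov cycles, and put $T_\xi\phi=\xi\hot\phi$. The third cycle represents the product of the first two if the following hold.
\begin{enumerate}
\item[(i)] For a set of homogeneous $\xi$ with dense span, the operators $\mathcal LT_\xi-(-1)^{|\xi|}T_\xi\mathcal D_2$ and $\mathcal D_2T_\xi^*-(-1)^{|\xi|}T_\xi^*\mathcal L$ are defined and bounded on $\Dom\mathcal D_2$ and $\Dom\mathcal L$.
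\item[(ii)] $\Dom\mathcal L\subset\Dom(\mathcal D_1\hot1)$.
\item[(iii)] The form $\langle(\mathcal D_1\hot1)\phi,\mathcal L\phi\rangle+\langle\mathcal L\phi,(\mathcal D_1\hot1)\phi\rangle$ is bounded below on $\Dom \mathcal L$.
\end{enumerate}
\end{itemize}

\begin{lemma}\label{modes}
Let $S^{(0)},S^{(1)},\dots$ be Dirac bundles on a closed manifold $Z$, with Dirac operators $D^{(m)}$. Let $Q^{(m)}$ be odd skew $R$-linear bundle endomorphisms which anticommute with $D^{(m)}$. Assume $(Q^{(m)})^2=-\mu_m$, where $0=\mu_0<\mu_1<\cdots$ and $\mu_m\to\infty$. Then
\[
\mathcal L=\bigoplus_m\epsilon(D^{(m)}+Q^{(m)})\quad\text{on}\quad\bigoplus_mL^2(Z,S^{(m)})
\]
is an unbounded cycle representing $[S^{(0)}]$.
\end{lemma}

\begin{proof}
On the $m$th summand $\mathcal L^2=-(D^{(m)})^2+\mu_m$, so $\mathcal L$ has compact resolvent. Its commutator with a smooth function is bounded uniformly in $m$. Thus it is a cycle.

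On the sum over $m\ge1$, put $J=\bigoplus\mu_m^{-1/2}\epsilon Q^{(m)}$. This is an odd self-adjoint involution which commutes with $C(Z)\hot R$ in the graded sense. So it defines a degenerate cycle. It commutes with $\mathcal L^2$, and $J\mathcal L+\mathcal LJ=2\sqrt{\mu_m}$ on the $m$th summand. Applying (K1) to $J$ and $\mathcal L(1+\mathcal L^2)^{-1/2}$, we see that the sum over $m\ge1$ represents zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{witten}]
Write $Z=Z_h$. We identify the normal bundle $p\colon N\to Z$ with $W|_Z$ by $dh$.

\smallskip
\emph{Step 1: a normal form.}
Multiply $h$ by a large constant. We can then identify $\{|h|<2\}$ with the disk bundle of radius $2$ in $N$, in such a way that $W=p^*N$ and $h$ is the tautological section $x$. A metric connection on $N$ gives a complete metric on its total space, with $TN=p^*(TZ\oplus N)$. Let $U=\{|x|<1\}$. Deform the metric of $Y$ so that it agrees with that of $N$ near $\bar U$. This changes neither $[S]$ nor $[S_h]$, and now $\psi$ is the identity.

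Near $\bar U$, the bundle $S$ with all its actions is isomorphic to $p^*(S|_Z)$. We write $S$ also for this bundle on all of $N$. Choose a connection on $S|_Z$ compatible with the metric, the grading, and the actions of $R$, $c(TZ)$, $c(N)$ and $\gamma(N)$. For orthonormal frames $v_b$ of $TZ$ and $\nu_a$ of $N$, put
\[
D_N=D_H+D_V,\qquad D_H=\sum_bc(v_b)\nabla_{\tilde v_b},\qquad D_V=\sum_ac(\nu_a)\frac{\partial}{\partial x_a},
\]
where $\tilde v_b$ is the horizontal lift. Both summands are formally skew-adjoint. Terms of order zero do not affect $[S]$, so we may represent it by an operator $D_Y$ which equals $D_N$ on $U$.

\smallskip
\emph{Step 2: the operator on $N$.}
Put $Q=D_V+\gamma(x)$. It is preserved by parallel transport and anticommutes with $c(TZ)$. So it anticommutes with $D_H$, and the same holds for $\gamma(x)$. On each fibre
\[
-Q^2=\sum_a\Big(-\frac{\partial^2}{\partial x_a^2}+x_a^2-c(\nu_a)\gamma(\nu_a)\Big).
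\]
The eigenvalues are $0,2,4,\dots$, and the kernel is $e^{-|x|^2/2}S_h$. The eigenspaces form Dirac bundles $S^{(m)}$ of finite rank on $Z$, and $D_H$ acts on their sections as a Dirac operator. The operator $\mathcal L=\epsilon(D_N+\gamma(x))$ on $L^2(N,S)$ is essentially self-adjoint, since $N$ is complete. By Lemma \ref{modes}, it represents $[S_h]\in KO_*(Z)$.

\smallskip
\emph{Step 3: a class on $\bar U$.}
For $M=Y,N,U$, let $\mathcal C(M)$ be the algebra of continuous sections of $Cl(W,0)$ over $M$ which vanish at infinity. Let $w\in W$ act on $S$ by $\epsilon\gamma(w)$. This operator is self-adjoint with square $|w|^2$. It anticommutes with $\epsilon c(TM)$ and with the generators of $R$. Hence $\epsilon D_Y$ and $\epsilon D_N$ define classes
\[
\Delta_M\in KKO(\mathcal C(M)\hot R,\R)\qquad(M=Y,N).
\]
The two operators agree on $U$. So their bounded transforms agree modulo compact operators after cutting off by functions in $C_c(U)$ \cite[Section 10.8]{HR}. Thus $\Delta_Y$ and $\Delta_N$ have the same restriction $\Delta_U$ to $\mathcal C(U)\hot R$.

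Since $1-x^2\in\mathcal C(U)$, left multiplication by $x$ defines a class
\[
\beta=[\mathcal C(U),x]\in KKO(C(\bar U),\mathcal C(U)).
\]
Let $\vartheta\in KO_*(\bar U)$ be the Kasparov product of $\beta\hot1_R$ and $\Delta_U$. The inclusion $\iota\colon\bar U\to Y$ is homotopic to $i\circ p$. So it suffices to prove that $\iota_*\vartheta=[S]$ and $p_*\vartheta=[S_h]$.

\smallskip
\emph{Step 4: the two images of $\vartheta$.}
Put $b=h/\max(1,|h|)$ on $Y$ and $b=x/\max(1,|x|)$ on $N$. For $M=Y,N$, consider the module
\[
\{\xi\in C([0,1],\mathcal C(M))\mid\xi(0)\in\mathcal C(U)\}
\]
with the operator $b$. Since $1-b^2\in\mathcal C(U)$, this is a homotopy from $(\mathcal C(U),x)$ to $(\mathcal C(M),b)$ as cycles over $\mathcal C(M)$. Here the algebra acting on the left is $C(Y)$ for $M=Y$, and $C(Z)$ for $M=N$.

For $M=Y$, the operator $b$ is compact and can be replaced by $0$. The cycle is then the class of the inclusion $C(Y)\to\mathcal C(Y)$. Its product with $\Delta_Y$ is $[S]$. So $\iota_*\vartheta=[S]$.

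For $M=N$, the operator $b$ is a compact perturbation of $x(1+|x|^2)^{-1/2}$. So $p_*\vartheta$ is the product of the unbounded cycle $(\mathcal C(N),x)$ with $\Delta_N$. We check that $\mathcal L$ satisfies (K2), with $\mathcal D_1\hot1=\epsilon\gamma(x)$ and $\mathcal D_2=\epsilon D_N$. For smooth $\xi$ with compact support, the operators in (i) are bundle maps with compact support. The anticommutator
\[
D_N\gamma(x)+\gamma(x)D_N=\sum_ac(\nu_a)\gamma(\nu_a)
\]
has norm at most $\rho=\rk W$. Hence, for smooth $\phi$ with compact support,
\[
\|\mathcal L\phi\|^2\ge\|D_N\phi\|^2+\|\,|x|\phi\|^2-\rho\|\phi\|^2,
\qquad
2\langle\epsilon\gamma(x)\phi,\mathcal L\phi\rangle\ge-\rho\|\phi\|^2 .
\]
Such sections form a core for $\mathcal L$, so these inequalities give (ii) and (iii). Therefore $\mathcal L$ represents $p_*\vartheta$, and $p_*\vartheta=[S_h]$ by Step 2.
\end{proof}

\end{document}
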